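\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}

\title{The Spreading Time of Complex Contagions\\ in Kleinberg's Small World Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $k$-complex contagion, a node is infected once $k$ of its neighbors are. Ebrahimi, Gao, Ghasemiesfeh and Schoenebeck studied this process on Kleinberg's small world model with $n$ nodes and exponent $\gamma$. They found a value $\gamma_c>2$ such that the spreading time is polylogarithmic for $2\le\gamma<\gamma_c$ and polynomial for $\gamma<2$ or $\gamma>\gamma_c$. They conjectured that it is not polylogarithmic at $\gamma_c$.

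We prove this conjecture in a stronger form: at $\gamma_c$ the time lies between $n^c$ and $n^{1/2-c}$. We also find its exact order for every $\gamma<2$ and every $\gamma>\gamma_c$. For $2<\gamma<\gamma_c$ we show that it is $(\log n)^{\Delta}$, for an explicit $\Delta$, up to a power of $\log\log n$. At $\gamma=2$ we improve the upper bound by a factor $\log n$ and come within $(\log n)^{1/2+o(1)}$ of the truth. The results hold for all $k\ge2$, with and without multi-edges.
\end{abstract}

\section{Introduction}

People often adopt a costly or risky behavior only after several acquaintances have done so. Centola and Macy~\cite{CM} called such processes \emph{complex contagions}. They argued that long ties, which carry a rumor quickly across a network, may do little for them. The usual formal model is the $k$-complex contagion, in which a node is infected in the round after $k$ of its neighbors are.

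Kleinberg's small world model~\cite{K} is a natural place to measure the effect of long ties. Its $n$ nodes lie on a grid. Nearby nodes are joined by strong ties, and each node also issues weak ties, choosing a node at distance $d$ with probability proportional to $d^{-\gamma}$. We study the number $T$ of rounds that a contagion started from $k$ adjacent nodes needs to infect the whole network.

\paragraph{Prior Work}
Ghasemiesfeh, Ebrahimi and Gao~\cite{GEG} showed that $T$ is polylogarithmic at $\gamma=2$ and polynomial at $\gamma=0$. Ebrahimi, Gao, Ghasemiesfeh and Schoenebeck~\cite{EGGS} extended this classification to all $\gamma$ but one. They considered a model $K^W$ without multi-edges and a model $K^I$ with them. Put
\[
\gamma_c=\alpha_k=2+\frac4{k(k+1)}\ \text{ in }K^W,\qquad \gamma_c=\beta_k=2+\frac2k\ \text{ in }K^I .
\]
They proved polylogarithmic upper bounds for $2\le\gamma<\gamma_c$, and polynomial lower bounds for $\gamma<2$ and $\gamma>\gamma_c$. They gave no matching bounds in these ranges. They left $\gamma=\gamma_c$ open and conjectured that $T$ is not polylogarithmic there.

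\subsection{Our Results}

Our bounds depend on the number of long ties needed to start a new outbreak. This number is
\[
\kappa=k\ \text{ in $K^I$ when $\gamma>2$},\qquad \kappa=k(k+1)/2\ \text{ in all other cases}.
\]
Thus $\gamma_c=2+2/\kappa$ when $\gamma>2$. For $0\le\gamma<2$ let
\[
\theta(\kappa)=\frac12-\frac1{\min\{2\kappa,\;2+\kappa(2-\gamma)\}},\qquad
t_0=\begin{cases}n^{\theta(\kappa)}&\text{if }\gamma\ne2/\kappa,\\ n^{\theta(\kappa)}(\log n)^{-1/(2\kappa)}&\text{if }\gamma=2/\kappa.\end{cases}
\]
For $2<\gamma<\gamma_c$ let $p>1$ be the unique solution of
\begin{equation}\label{eq:p}
(\gamma/2)^p=1+\kappa^{-p},\qquad\text{and put}\qquad \Delta=\frac p{p-1}.
\end{equation}
The table summarizes our bounds on $T$ and the previous ones.\footnote{The first entry for~\cite{EGGS} is what the proof there gives. In the printed statement the term $\gamma/2$ should read $k\gamma/2$.}

\begin{center}
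\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
Range & Bound in~\cite{EGGS} & This paper & Theorems\\\hline
$0\le\gamma<2$ & $T\ge n^{\theta(k)-o(1)}$ & $T=\Theta(t_0)$ & \ref{u:small}, \ref{l:small}\\
$\gamma=2$ & $T=O((\log n)^{(\kappa+3)/2})$ & $(\log n)^{\kappa/2-o(1)}\le T\le C(\log n)^{(\kappa+1)/2}$ & \ref{u:small}, \ref{l:small}\\
$2<\gamma<\gamma_c$ & $T\le(\log n)^{O(1)}$ & $\frac{c(\log n)^\Delta}{(\log\log n)^{5\Delta}}\le T\le C(\log n)^\Delta$ & \ref{u:mid}, \ref{l:mid}\\
$\gamma=\gamma_c$ & open & $n^c\le T\le n^{1/2-c}$ & \ref{u:crit}, \ref{l:crit}\\
$\gamma>\gamma_c$ & $T\ge n^{c}$ & $T=\Theta(\sqrt n)$ & \ref{l:large}
\end{tabular}
\end{center}

The fourth row proves the conjecture of~\cite{EGGS}. It follows that $T$ is polylogarithmic exactly when $2\le\gamma<\gamma_c$, and that weak ties change its order exactly when $\gamma\le\gamma_c$. As an example, take $k=2$ in $K^W$. Then $T=\Theta(n^{1/3})$ at $\gamma=0$. At $\gamma=7/3$ we have $\Delta\approx3.94$, while the exponent from the argument of~\cite{EGGS} exceeds $10$.

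We fall short of the exact order of $T$ in three places. A power of $\log\log n$ remains for $2<\gamma<\gamma_c$. A factor $(\log n)^{1/2+o(1)}$ remains at $\gamma=2$. At $\gamma_c$ we do not show that $\log T/\log n$ converges.

The picture behind the proofs is one of nucleation and growth. For $\gamma>2$, an infected region of volume $V_1$ starts about $V_2(V_1/R^\gamma)^\kappa$ new outbreaks in a region of volume $V_2$ at distance $R$. The fastest way to travel distance $R$ makes this number about $1$, with an unequal split of the time between growing $V_1$ and growing $V_2$. The optimal split gives~\eqref{eq:p}. The lower bounds must also rule out cooperation between different outbreaks, and between ties of very different lengths. For $\gamma<\gamma_c$ we do this by an induction on scales that tracks the influence of all longer ties. For $\gamma\ge\gamma_c$ we extract from the infection a single path whose long steps are paid for by disjoint sets of nodes.

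\paragraph{Organization of This Paper}
Section~\ref{s:pre} defines the models. Section~\ref{s:up} proves the upper bounds and Section~\ref{s:low} the lower bounds. Section~\ref{s:rel} discusses related work. Two counting lemmas are proved in the appendix.

\section{Preliminaries}\label{s:pre}

Fix $2\le k\le m$ and $\gamma\ge0$, and let $n=L^2$ be large. Constants $c,C>0$ may depend on $k,m,\gamma$ and may change from line to line. The nodes form the $L\times L$ torus, with Manhattan distance $|x-y|$ and closed balls $B(x,\rho)$.

Each node has a \emph{strong tie} to every node within distance $r=\lceil\sqrt m\rceil$. It also has $m$ \emph{slots}, each holding a directed \emph{weak tie}. Let $J(x,y)=\lambda|x-y|^{-\gamma}$ for $x\ne y$ and $J(x,x)=0$, normalized so that $\sum_yJ(x,y)=1$. Then $\lambda$ has order $1$, $1/\log L$ or $L^{\gamma-2}$ according as $\gamma>2$, $\gamma=2$ or $\gamma<2$. We write $J(x,A)=\sum_{y\in A}J(x,y)$. In $K^I$ the heads of the weak ties of $x$ are independent samples from $J(x,\cdot)$. In $K^W$ they are sampled successively without replacement. Different nodes are independent.

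\begin{definition}
The set $I_0=\CC$ of \emph{seeds} is a grid-connected set of $k$ nodes containing $0$. A node is in $I_{t+1}$ if it is in $I_t$ or at least $k$ of its ties point into $I_t$. In $K^W$ these ties must have distinct heads, while in $K^I$ parallel ties count separately. We let $T$ be the first $t$ with $|I_t|=n$.
\end{definition}

For the upper bounds we assume that the seeds are pairwise strongly tied and infect all of $\mathbb Z^2$ through strong ties alone. Both properties are also used in~\cite{EGGS}. They hold automatically if $r\ge k$, and so always when $k=2$: a node next to a connected infected set of at least $k$ nodes has $k$ of them within distance $k$. Some assumption is needed in general, since for $k=m=4$ four nodes in a row infect nothing through strong ties. The assumption gives $T=O(L)$. The lower bounds do not use it.

The $J(x,\cdot)$-mass outside any $m$ nodes is at least $c$. So in $K^W$ the probability of a tuple of distinct heads is between $1$ and $C$ times its probability in $K^I$. This gives two facts in both models.
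\begin{itemize}
\item[(F1)] Given all other slots, the probability that slots at $x_1,\dots,x_q$ have heads $y_1,\dots,y_q$ is at most $\prod_i CJ(x_i,y_i)$.
\item[(F2)] The probability that $q$ given slots of $x$ have given distinct heads $y_1,\dots,y_q$ is at least $c\prod_iJ(x,y_i)$.
\end{itemize}
A set of nodes \emph{certifies} an event if the weak ties issued by those nodes force the event to hold. We use the van den Berg--Kesten--Reimer (BKR) inequality~\cite{BK,R}: the probability that events $E_1,\dots,E_j$ are certified by pairwise disjoint sets is at most $\prod_i\Pr[E_i]$.

For $\gamma>2$ we write $\omega=\kappa(\gamma-2)$, so that $\gamma=\gamma_c$ means $\omega=2$. For $2<\gamma<\gamma_c$ we write $a_1=2/\gamma$ and $a_2=2/(\gamma\kappa)$, so that~\eqref{eq:p} reads $a_1^p+a_2^p=1$.

\section{Upper Bounds}\label{s:up}

We begin with the polylogarithmic range above $2$.

\begin{theorem}\label{u:mid}
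Let $2<\gamma<\gamma_c$ and $d>0$. Then $T=O((\log n)^\Delta)$ with probability at least $1-n^{-d}$.
\end{theorem}

All our upper bounds are proved for a simpler process. Fix a maximal set of nodes at pairwise distance more than $2k$, and call its elements \emph{sites}. The sets $z+\CC$ for different sites $z$ are disjoint. Let $J^*(z,A)$ be the minimum of $J(z,A\setminus S)$ over all sets $S$ with $|S|\le2k$. It is increasing in $A$, and
\begin{equation}\label{eq:field}
J^*(z,A)\ge \lambda N/(2\rho^{\gamma})\qquad\text{if $A$ contains $N\ge5k$ nodes of $B(z,\rho)$.}
\end{equation}

\begin{definition}
Give the sites independent uniform variables $U_z\in[0,1]$. The \emph{nucleation process} starts from $A_0=\{0\}$. The set $A_{t+1}$ consists of the nodes within distance $1$ of $A_t$, and of the sites $z$ with $U_z\le c_0J^*(z,A_t)^\kappa$. We say that these sites \emph{ignite}.
\end{definition}

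\begin{lemma}\label{lem:couple}
For every $\gamma\ge0$ and a small enough $c_0$, there is a coupling in which $A_t\subseteq I_{Ct}$ for all $t$.
\end{lemma}

Let $\tau_\ell(x,y)$ be the time at which $y$ is reached when the process starts from $\{x\}$ and only sites in $B(x,10\ell)$ may ignite. Let $\sigma_{\ell,\eta}(x)$ be the time at which this restricted process first contains a fraction $\eta$ of $B(x,\ell)$. Neither time depends on $U_x$. Put $f(\ell)=\max_{|x-y|\le\ell}\E\tau_\ell(x,y)\le \ell$. At least a fraction $1-\eta$ of the nodes $y\in B(x,\ell)$ have $\tau_\ell(x,y)\ge\sigma_{\ell,\eta}(x)$, so
\begin{equation}\label{eq:vol}
\E\sigma_{\ell,\eta}(x)\le f(\ell)/(1-\eta).
\end{equation}

\begin{lemma}\label{lem:f}
If $2<\gamma<\gamma_c$, then $f(\ell)\le C(\log\ell)^\Delta$ for $e^2\le\ell\le L$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:couple}]
Let $E(z,A)$ be the event that the ties issued by $z+\CC$ suffice to infect $z+\CC$ once $A'=A\setminus(z+\CC)$ is infected. It is increasing in $A$ and depends only on those ties. Write $z+\CC=\{v_1,\dots,v_k\}$. The event holds if each $v_i$ has $k-i+1$ weak ties to distinct nodes of $A'$. In $K^I$ it also holds if $v_1$ has $k$ weak ties to $A'$ and every other $v_i$ has $k$ weak ties to $v_1$; the latter has probability at least $c$ when $\gamma>2$. Since $J(v_i,y)\ge cJ(z,y)$ for $y\in A'$, (F2) gives $q(z,A):=\Pr[E(z,A)]\ge c_0J^*(z,A)^\kappa$.

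Define $A'_t$ like $A_t$, but let $z$ ignite when $E(z,A'_t)$ holds. By induction and our assumption on $\CC$, if $x\in A'_t$ then $x+\CC\subseteq I_{Ct}$. At each step reveal only which of the events $E(z,A'_t)$ hold. These events are nested in $t$, and different sites have independent ties. Hence $(A'_t)$ has the same law as the process in which $z$ ignites when $U_z\le q(z,A'_t)$. That process contains $A_t$.
\end{proof}

The representation by thresholds is in the spirit of Sellke's construction~\cite{S}. The next proof refines the recursion of~\cite{EGGS} by using two different scales.

\begin{proof}[Proof of Lemma~\ref{lem:f}]
Put $e_i=a_i^{p-1}<1$. Then $a_1e_1+a_2e_2=1$ and $e_1^\Delta+e_2^\Delta=1$. Let $\xi=\log\ell$ be large, let $\ell_i=\ell^{e_i}\xi^2$, and let $|x-y|\le\ell$.

By~\eqref{eq:field}, one step after time $\sigma=\sigma_{\ell_1,1/\xi}(x)$ every site in
\[
Z=\{z\in B(y,\ell_2):U_z\le u\},\qquad u=c\big(\ell_1^2/(\xi\ell^\gamma)\big)^\kappa,
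\]
has ignited. As $2\kappa e_1+2e_2=\gamma\kappa$, we have $\mu:=\E|Z|\ge c\xi^{3\kappa+4}$. By Chernoff's bound, $|Z|\ge(1-1/\xi)\mu$ with probability at least $1-1/\ell$. In that case
\[
\tau_\ell(x,y)\le\sigma+1+\frac1{(1-1/\xi)\mu}\sum_{z\in Z}\tau_{\ell_2}(z,y),
\]
and otherwise $\tau_\ell(x,y)\le\ell$. Since $\tau_{\ell_2}(z,y)$ is independent of $U_z$, the sum has mean at most $\mu f(\ell_2)$. With~\eqref{eq:vol} this gives
\[
f(\ell)\le\frac{f(\ell_1)+f(\ell_2)}{1-1/\xi}+2 .
\]
Let $g(\xi)=\xi^\Delta-\xi^{\Delta-1/2}$. Because $e_1^{\Delta-1/2}+e_2^{\Delta-1/2}>1$, for large $\xi$ we have
\[
\frac{g(e_1\xi+2\log\xi)+g(e_2\xi+2\log\xi)}{1-1/\xi}\le g(\xi)-c\,\xi^{\Delta-1/2}\le g(\xi)-2.
\]
So $f(\ell)\le Cg(\log\ell)$ by induction, with $C\ge1$ chosen to cover bounded $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{u:mid}]
Let $s_*=(D\log n)^{1/(2-\omega)}$ with $D$ large, and let $\delta>0$ be small. Choose radii $s_j=s_*\rho_j$ for $0\le j\le N$, with $\rho_0\in[2,4]$, $\rho_{j+1}=\rho_j^{1+\delta}$ and $s_N=L$. Call a ball \emph{dense} if the process contains a fraction $c_1$ of it. We claim that, with probability at least $1-n^{-d}$, the following holds for all $x$ and $j$. If $B(x,s_j)$ is dense, then $B(x,s_{j-1})$ and $B(x,s_{j+1})$, when defined, are dense $C(\log s_j)^\Delta$ steps later.

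Put $s'=s_*\rho_j^{1+\delta}$. By~\eqref{eq:field}, the sites of $B(x,s')$ with $U_z\le u=c(s_j^2/s'^\gamma)^\kappa$ ignite in the next step. Choose $\ell$ of order $u^{-1/2}$ so that the expected number $\mu$ of sites with $U_z\le u$ in any ball of radius $\ell$ lies in $[c_2,1/4]$. Here $c_2$ does not depend on $c_1$. The radius $\ell$ has order $s_*^{\omega/2}\rho_j^{\omega/2+\delta\gamma\kappa/2}$. As $\omega<2$, for small $\delta$ both target radii $s$ satisfy $s/\ell\ge c\sqrt{D\log n}$.

Call $z$ \emph{useful} if $U_z\le u$ and $\sigma_{\ell,1/2}(z)\le4f(\ell)$. By~\eqref{eq:vol} this has probability at least $u/2$. So a ball of radius $\ell$ contains a useful site with probability at least $\mu/2-\mu^2/2\ge c_2/4$. The ball $B(x,s)$ contains $c(s/\ell)^2$ disjoint balls of radius $11\ell$, and the events that their central balls of radius $\ell$ contain a useful site are independent. For large $D$, with probability at least $1-n^{-d-2}$ a constant fraction of these events hold. Then, after $1+4f(\ell)$ steps, the process contains a fraction of $B(x,s)$ that does not depend on $c_1$. We take this fraction as $c_1$. Lemma~\ref{lem:f} and a union bound prove the claim.

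The ball $B(0,s_0)$ is full at time $\lceil s_0\rceil$. Apply the claim upwards around $0$ until the torus is dense, and then downwards around every $x$. After $\lceil s_0\rceil$ further steps every node has been reached. The total time is
\[
O\Big(s_*+\sum_j(\log s_j)^\Delta\Big)=O\big(s_*+(\log n)^\Delta\big).
\]
It remains to check that $1/(2-\omega)\le\Delta$. This is clear if $\omega\le1$. Otherwise let $p'=1/(\omega-1)>1$. Then
\[
(1+\kappa^{-p'})^{1/p'}\le1+(\omega-1)/\kappa\le1+\omega/(2\kappa)=\gamma/2 .
\]
The left side is decreasing as a function of $p'$, so $p\le p'$ and $\Delta\ge p'/(p'-1)=1/(2-\omega)$.
\end{proof}

\subsection{When $\gamma\le2$}

In this range $\kappa=k(k+1)/2\ge3$ in both models.

\begin{theorem}\label{u:small}
If $0\le\gamma<2$, then for every $\eps>0$ we have $T=O(t_0)$ with probability at least $1-\eps$. If $\gamma=2$, then for every $d>0$ we have $T=O((\log n)^{(\kappa+1)/2})$ with probability at least $1-n^{-d}$.
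\end{theorem}

The \emph{density} of a ball is the fraction of it contained in the process.

\begin{lemma}\label{lem:cover}
There is $c_1>0$ with the following property. Let $Q$ be a ball of radius $s\le L$, let $0<u\le1$, and let $0<\eta\le c_1$. With probability at least $1-Ce^{-cus^2}$, a fraction $\eta$ of $Q$ lies within distance $C(1+\sqrt{\eta/u})$ of the sites $z\in Q$ with $U_z\le u$.
\end{lemma}

\begin{proof}
We may assume that $us^2$ is large. Cover a constant fraction of $Q$ by disjoint balls of radius $\tau=C'(1+\sqrt{\eta/u})$. Each contains such a site with probability at least $c\min\{1,u\tau^2\}$. This is an arbitrarily large multiple of $\eta$ if $C'$ is large and $c_1$ is small. The expected number of balls that contain one is at least $cus^2$. Apply Chernoff's bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{u:small}]
Let $D$ be a large constant. For $\gamma<2$ it suffices to bring the torus to density $c_1$. After that, every site with $U_z\le c$ ignites, and with probability $1-o(1)$ every node is within distance $C\sqrt{\log n}$ of such a site.

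\emph{Case $2/\kappa<\gamma<2$.} Put $b=\kappa(2-\gamma)$, so that $t_0^{2+b}=L^b$, and let $R_j=2^jDt_0$. The ball $B(0,R_0)$ fills in $O(t_0)$ steps. If $B(0,R_j)$ has density $c_1$, then the sites of $B(0,R_{j+1})$ with $U_z\le c\,t_0^{-2}(2^jD)^b$ ignite. By Lemma~\ref{lem:cover}, this ball reaches density $c_1$ within $C(1+t_02^{-jb/2})$ steps, except with probability $C\exp(-c4^jD^2)$. Sum over $j$.

\emph{Case $\gamma<2/\kappa$.} If the torus has density $\eta$, then all sites with $U_z\le c\eta^\kappa$ ignite. By Lemma~\ref{lem:cover}, the density reaches $\min\{2\eta,c_1\}$ within $C(1+\eta^{-(\kappa-1)/2})$ steps. Iterating,
\begin{equation}\label{eq:explode}
\text{density $\eta$ becomes $c_1$ in $O(\eta^{-(\kappa-1)/2}+\log n)$ steps, except with probability $Ce^{-c\eta^\kappa L^2}$.}
\end{equation}
This holds for any $\gamma<2$. Here $t_0=L^{1-1/\kappa}$, so we reach $\eta=DL^{-2/\kappa}$ in $O(t_0)$ steps and apply~\eqref{eq:explode}.

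\emph{Case $\gamma=2/\kappa$.} Now $(\lambda t_0^2)^\kappa$ has order $1/\log L$. For $2^j\le c\log L$ put
\[
R_j=L^{1-2^{-j}/(2\kappa)},\qquad V_j=2^jDt_0^2,\qquad \tau_j=2^{-j/2}t_0 .
\]
Suppose the process has $V_j$ nodes in $B(0,R_j)$, which holds for $j=0$ after $O(t_0)$ steps. A site at distance $R\ge R_j$ from $0$ ignites if $U_z\le c(\lambda V_j)^\kappa R^{-2}$. Pack the annulus between $R_j$ and $R_{j+1}$ with disjoint balls of radius $\tau_j$. Each contains such a site with probability $o(1)$, and the expected number that do is at least
\[
c(\lambda V_j)^\kappa\log(R_{j+1}/R_j)\ge cD^\kappa2^{j(\kappa-1)} .
\]
Except with probability $\exp(-cD^\kappa2^j)$, these balls supply $cD^\kappa2^{j(\kappa-2)}t_0^2\ge V_{j+1}$ nodes within $2\tau_j+2$ steps. So in $O(t_0)$ steps the torus reaches density $cL^{-2/\kappa}(\log L)^{1-1/\kappa}$. By~\eqref{eq:explode}, another $O(t_0)$ steps suffice.

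\emph{Case $\gamma=2$.} Let $s=D(\log n)^{(\kappa+1)/2}$ and fill $B(0,s)$. We repeatedly double the radius $R$ of a ball $B(0,R)$ of density at least $c$. The sites of $B(0,2R)$ with $U_z\le c\lambda^\kappa$ ignite. Every use of Lemma~\ref{lem:cover} below has $u\ge c\lambda^\kappa$ and radius at least $s$, so it fails with probability at most $Cn^{-cD^2}$. This allows a union bound.

For each of the $O(\log\log n)$ doublings with $R\le s^3$, the lemma applied to $B(0,2R)$ gives a cost of $O(\lambda^{-\kappa/2})$ steps.

Let $R>s^3$. Suppose that every ball of radius $s$ inside $B(0,2R)$ has density at least $\eta\ge c\lambda$. For $z\in B(0,2R)$, each dyadic distance between $Cs$ and $R/C$ then contributes $c\eta\lambda$ to $J^*(z,A_t)$. Hence $J^*(z,A_t)\ge\eta\mu$, where $\mu=c\lambda\log R$. Apply Lemma~\ref{lem:cover} to all these balls. They reach density $\eta_0=\lambda/\mu$ within $C(1+\lambda^{(1-\kappa)/2}\mu^{-1/2})$ steps. After that, density $\eta$ becomes $\min\{2\eta,c_1\}$ within $C(1+\eta^{(1-\kappa)/2}\mu^{-\kappa/2})$ steps. So they all reach density $c_1$ within
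\[
O\big(\lambda^{-\kappa/2}(\log R)^{-1/2}+\log\log n\big)
\]
steps. The sum over the doublings is $O((\log n)^{(\kappa+1)/2})$. After the last doubling, every node is within distance $s$ of the process.
\end{proof}

\subsection{When $\gamma=\gamma_c$}

\begin{theorem}\label{u:crit}
Let $\gamma=\gamma_c$. There is $c>0$ such that $T\le n^{1/2-c}$ with probability at least $1-\exp(-n^c)$.
\end{theorem}

\begin{proof}
We show that $f(20\ell)\le(20-c)f(\ell)$ for large integers $\ell\le L/20$. If $|x-y|\le19\ell$, then $\E\tau_{20\ell}(x,y)\le19f(\ell)$. So let $19\ell<|x-y|\le20\ell$.

Since $\omega=2$, all sites in $Z=\{z\in B(y,\ell):U_z\le c\ell^{-2}\}$ ignite one step after $\sigma_{\ell,1/2}(x)$, and this time is independent of $Z$. We may take $\mu=\E|Z|\in[c,1]$, so that $q=\Pr[Z\ne\emptyset]\ge\mu/2$. If $Z\neq\emptyset$, we use the bound
\[
\tau_{20\ell}(x,y)\le\sigma_{\ell,1/2}(x)+1+\sum_{z\in Z}\tau_\ell(z,y).
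\]
This case contributes at most $q(2f(\ell)+1)+\mu f(\ell)\le5qf(\ell)$ to the expectation. If $Z=\emptyset$, we follow a shortest grid path in $20$ stages, the first $19$ of length $\ell$. The first nine stages are independent of $Z$. Hence
\[
\E\tau_{20\ell}(x,y)\le\big(5q+9(1-q)+11\big)f(\ell)=(20-4q)f(\ell).
\]

Thus there is $\ell$ of order $\sqrt L$ with $f(\ell)\le C\ell^{1-c}$. Reach any node from $0$ along a shortest grid path in $O(\sqrt L)$ stages of length $\ell$. The stage times lie in $[0,\ell]$ and split into $21$ independent families. By Hoeffding's inequality, their sum is at most $CL^{1-c/2}+L^{4/5}$, except with probability $C\exp(-cL^{1/10})$. Take a union bound over the nodes.
\end{proof}

\section{Lower Bounds}\label{s:low}

We state the four lower bounds before proving them. For $\gamma\le2$ the obstacle is the wait for the first new outbreak.

\begin{theorem}\label{l:small}
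Let $0\le\gamma\le2$, and for $\gamma=2$ put $t_0=(\log n/\log\log n)^{\kappa/2}$. For every fixed $\eps\in(0,1)$ we have $\Pr[T\le\eps t_0]\le C\eps^2+o(1)$.
\end{theorem}

In the middle range many outbreaks grow at once. We show that together they do not beat the strategy of Lemma~\ref{lem:f}.

\begin{theorem}\label{l:mid}
Let $2<\gamma<\gamma_c$. Then $T\ge c(\log n)^\Delta/(\log\log n)^{5\Delta}$ with probability $1-O(1/n)$.
\end{theorem}

At $\gamma_c$ there are shortcuts at every scale, but the contagion loses time in passing from one to the next. Above $\gamma_c$ they are too rare to cover most of any route.

\begin{theorem}\label{l:crit}
Let $\gamma=\gamma_c$. Then $T\ge n^c$ with probability $1-O(n^{-1/4})$.
\end{theorem}

\begin{theorem}\label{l:large}
Let $\gamma>\gamma_c$. Then $T\ge c\sqrt n$ with probability $1-O(n^{-c})$.
\end{theorem}

For each infected node that is not a seed, fix $k$ ties that infected it, and call them its \emph{witness ties}. They point to nodes infected strictly earlier. So a path of witness ties from a node of $I_t$ has at most $t$ steps. Let $k'=k$ in $K^W$ and $k'=1$ in $K^I$. The next proposition, definition and lemma adapt the analysis of this acyclic graph in~\cite{EGGS}.

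\begin{proposition}\label{prop:cut}
Let $S$ be a set of infected nodes containing no seed.
\begin{enumerate}
\item If $\gamma>2$ and $|S|\ge k'$, then at least $\kappa$ witness ties leave $S$.
\item If $|S|\ge k$ and no strong witness tie leaves $S$, then the nodes of $S$ have at least $k(k+1)/2$ weak witness ties.
\end{enumerate}
\end{proposition}

\begin{proof}
Order $S$ by infection time. The witness ties of the $i$th node have at most $i-1$ distinct heads in $S$. Strong ties of a node have distinct heads, and so do all its witness ties in $K^W$. Sum $k-i+1$ over $i\le k$, or take only $i=1$ for the first part in $K^I$.
\end{proof}

\begin{definition}
Let $\gamma>2$ and let $v$ be infected. Let $\A_\ell(v)$ be the set of nodes reachable from $v$ by witness ties of length less than $\ell$, including $v$. Call $v$ \emph{$\ell$-solid} if $\A_\ell(v)$ contains a seed or has at least $k'$ nodes. An \emph{$\ell$-nucleus} is an $\ell$-solid node, not a seed, with no witness tie of length less than $\ell$ to an $\ell$-solid node.
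\end{definition}

\begin{lemma}\label{lem:nuc}
If $v$ is an $\ell$-nucleus, then $\A_\ell(v)$ has at most $k^2$ nodes, and they have at least $\kappa$ witness ties of length at least $\ell$. Every $\ell$-solid node of $I_t$ is within distance $t\ell$ of a seed or of an $\ell$-nucleus in $I_t$.
\end{lemma}

\begin{proof}
The set $\A_\ell(v)$ consists of $v$ and at most $k$ sets, each with fewer than $k'$ nodes and no seed. Apply Proposition~\ref{prop:cut}. For the second statement, follow witness ties shorter than $\ell$ to $\ell$-solid nodes for as long as possible.
\end{proof}

\subsection{Proof of Theorem~\ref{l:small}}

Let $t=\lfloor\eps t_0\rfloor$ and $H=B(0,rt+k)$. A \emph{satellite} is a node of $I_t$ from which no seed is reachable by strong witness ties. All other nodes of $I_t$ lie in $H$. For a satellite $v$, let $S(v)$ be the set of satellites reachable from $v$ by witness ties through satellites. Let $S_0(v)\subseteq S(v)$ be the set of nodes reachable by strong witness ties. Call $v$ \emph{large} if $|S_0(v)|\ge k$ or $|S(v)|>\kappa$.

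If no satellite is large, then every node of $I_t$ reaches $H$ by a path of at most $\kappa$ ties. By (F1), the expected number of such nodes is $O(|H|)=o(n)$. So it suffices to bound the probability that a large satellite exists.

Let $v$ be an earliest large satellite. Then $|S(v)|\le1+k\kappa$. Any satellite $w$ with $|S_0(w)|<k$ has at most $k-2$ strong witness ties, and hence at least two weak ones. This applies to every node of $S(v)$ other than $v$. Span $S_0(v)$ by a tree of strong witness ties, and extend it to a tree of witness ties spanning $S(v)$. The extension adds $b=|S(v)\setminus S_0(v)|$ ties. Count the weak witness ties of $S(v)$ that are outside the tree.
\begin{itemize}
\item If $|S_0(v)|\ge k$, Proposition~\ref{prop:cut} gives at least $\kappa+2b-b=\kappa+b$ of them.
\item Otherwise there are at least $2|S(v)|-b>\kappa$ of them.
\end{itemize}
Each of these ties points into $H\cup S(v)$. They include $k\ge2$ ties into $H$ from an earliest node $x$ of $S(v)$.

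Put $\phi(x)=J(x,H)$. Let $\bar\phi=\lambda t^{2-\gamma}$ if $\gamma<2$, and $\bar\phi=\lambda\log t$ if $\gamma=2$. Then $\lambda\le \bar\phi$ and $\phi(x)\le C\bar\phi(1+|x|/t)^{-\gamma}$. There are boundedly many shapes for the tree and the extra ties. For each shape we use (F1) and sum over the positions of the nodes. Given $x$, each tree edge contributes $O(1)$.

Shapes with at least $\kappa+1$ extra ties contribute at most $C\bar\phi^\kappa\sum_x\phi(x)\le Ct^2\bar\phi^\kappa$. In the remaining shapes $b=0$. All nodes are then within bounded distance of $x$, and so have $\phi\le C\phi(x)$. These shapes contribute at most $C\sum_x\phi(x)^2(\phi(x)+\lambda)^{\kappa-2}$. Altogether, a large satellite exists with probability at most
\[
C\bar\phi^\kappa\sum_x(1+|x|/t)^{-\gamma\kappa}+C\lambda^{\kappa-2}\bar\phi^2\sum_x(1+|x|/t)^{-2\gamma}.
\]
The first sum has order $t^2$, $t^2\log(L/t)$ or $t^{\gamma\kappa}L^{2-\gamma\kappa}$ according as $\gamma\kappa>2$, $\gamma\kappa=2$ or $\gamma\kappa<2$. In each case the definition of $t_0$ makes the first term $O(\eps^2)$. If $\gamma>1$, the second term is at most a constant times the first. If $\gamma\le1$, then $\lambda\le C/L$ and $t\le L^{1-1/\kappa}$, so the second term is at most
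\[
C\lambda^{\kappa-2}t^4L^{-2}\log L\le CL^{-(\kappa-2)^2/\kappa}\log L=o(1).\qquad\qed
\]

\subsection{Proof of Theorem~\ref{l:mid}}

Put $\eps=1/\log\log n$, $\ell_0=\exp((\log\log n)^5)$ and $\ell_{j+1}=\ell_j^{1+\eps}$. Stop at the first $j^*$ with $\ell_{j^*}>L$, so that $j^*=O((\log\log n)^2)$. We consider only times $t\le t^*=(\log n)^\Delta$. The letter $G$ denotes a factor $(\log n)^{C}$ that may change from line to line. Define the local volume and the influence of long ties by
\[
X_j(x,t)=|I_t\cap B(x,\ell_j)|,\qquad F_j(x,t)=\sum_{y\in I_t,\ |x-y|\ge\ell_j}|x-y|^{-\gamma},
\]
with $I_{-1}=\emptyset$. Then
\begin{equation}\label{eq:F}
F_j(x,t)\le F_{j+1}(x,t)+\ell_j^{-\gamma}X_{j+1}(x,t).
\end{equation}

For $q\in\{1,\kappa\}$, call $v$ a \emph{$(j,q)$-root at time $t$} if it lies in a set $S$ of at most $k^2$ nodes with two properties. Every node of $S$ is reachable from $v$ inside $S$ by ties shorter than $\ell_j$, and the nodes of $S$ issue $q$ ties of length at least $\ell_j$ into $I_{t-1}$. By Lemma~\ref{lem:nuc}, an $\ell_j$-nucleus in $I_t$ is a $(j,\kappa)$-root, and so also a $(j,1)$-root. A node $v\in I_t$ that is not $\ell_j$-solid is a $(j,1)$-root, because all witness ties of the earliest node of $\A_{\ell_j}(v)$ have length at least $\ell_j$. The following lemma is proved in the appendix.

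\begin{lemma}\label{lem:roots}
With probability $1-O(1/n)$, the following holds for all $j,q,x,t$ and $R\ge1$. The number of $(j,q)$-roots at time $t$ in $B(x,R)$ is at most $G(1+R^2\vartheta^q)$, where $\vartheta=\max\{F_j(v,t-1):v\in B(x,R+k^2\ell_j)\}$.
\end{lemma}

We assume this event. The rest of the proof is deterministic.

Choose $p'$ with $(a_1^{p'}+a_2^{p'})^{1/p'}=1-3\eps$, and let $\eta=1-1/p'$. Then $p'=p+O(\eps)$ and $1/\eta=\Delta-O(\eps)$. Put
\[
g(t)=\ell_0^{2(t+1)^\eta},\qquad \chi=(1-3\eps)\gamma\kappa/2\ge\kappa .
\]
H\"older's inequality gives $a_1(s+1)^\eta+a_2(t-s)^\eta\le(1-3\eps)(t+1)^\eta$. Equivalently,
\begin{equation}\label{eq:g}
g(s)^\kappa g(t-s-1)\le g(t)^\chi\qquad(0\le s<t).
\end{equation}

The \emph{$j$-cone} of $(x,t)$ is the set of pairs $(y,s)$ with $0\le s\le t$ and $|x-y|\le(k^2+3)\ell_j(t-s+1)$. Define
\[
N_j(y,s)=\max\big\{\mathbf 1[y\in I_s\text{ and $y$ is $\ell_j$-solid}],\ \lfloor\ell_j^2F_j(y,s-1)^\kappa\rfloor\big\},
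\]
\[
Y_j(x,t)=\max N_j(y,s)\,g(t-s),\qquad Z_j(x,t)=1+\ell_j^2\max F_j(y,s-1),
\]
where the maxima in the second line are over the $j$-cone of $(x,t)$. Roughly, $Y_j$ accounts for growing outbreaks and $Z_j$ for isolated infected nodes.

\begin{lemma}\label{lem:scales}
There is $G_0=(\log n)^{C}$ such that $X_j(x,t)\le G_0^{j+1}\big(Y_j(x,t)+Z_j(x,t)\big)$ for all $j\le j^*$, all $x$, and all $t\le t^*$.
\end{lemma}

This lemma implies the theorem. Indeed $F_{j^*}=0$, so $|I_t|\le G_0^{j^*+1}(g(t)+1)$, and $G_0^{j^*+1}=\exp(O((\log\log n)^3))$. If $T\le t^*$, then $g(T)\ge\sqrt n$, and so $(T+1)^\eta\ge\log n/(4(\log\log n)^5)$. As $(\log n)^{O(\eps)}=O(1)$, the stated bound follows.

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
Let $j=0$. If $B(x,\ell_0)$ contains an $\ell_0$-solid node of $I_t$, then $Y_0(x,t)\ge\ell_0^2$ and the bound is trivial. Otherwise all its infected nodes are $(0,1)$-roots, and Lemma~\ref{lem:roots} applies.

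Now assume the bound at level $j$, and at level $j+1$ for all times before $t$. Write $\ell=\ell_j$, $\ell'=\ell_{j+1}$, $Y=Y_{j+1}(x,t)$ and $Z=Z_{j+1}(x,t)$. We may assume $Y\le\ell'^2$, since otherwise the bound is trivial. Note that $G_0^{j+2}\le\ell^\eps=\ell'/\ell$, and that this ratio exceeds every power of $\log n$. For $s\le t$ put
\[
\vartheta(s)=\max\{F_j(v,s-1):v\in B(x,3\ell')\}.
\]

\emph{Step 1: summing over smaller balls.} Cover $B(x,\ell')$ by balls $B(x',\ell)$ whose centers are $\ell$-separated and lie in $B(x,\ell')$. Keep only the balls that meet $I_t$. By Lemma~\ref{lem:nuc}, each kept center is within distance $(t^*+1)\ell$ of a seed or a $(j,1)$-root. So by Lemma~\ref{lem:roots} there are at most $G(1+\ell'^2\vartheta(t))$ of them. There are also at most $C(\ell'/\ell)^2$ centers in all. Hence
\[
\sum_{x'}Z_j(x',t)\le G\big(1+\ell'^2\vartheta(t)\big).
\]
In the same way, at most $G(1+\ell'^2\vartheta(s)^\kappa)$ centers have an $\ell$-solid node of $I_s$ within distance $(k^2+3)(t^*+1)\ell$. Call $s$ \emph{active} if $B(x,2\ell')$ contains an $\ell$-solid node of $I_s$, or if $\ell^2\vartheta(s)^\kappa\ge1$. Only active times contribute to $Y_j(x',t)$, so
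\[
\sum_{x'}Y_j(x',t)\le G\sum_{s\text{ active}}\big(1+\ell'^2\vartheta(s)^\kappa\big)g(t-s).
\]
By the bound at level $j$, it suffices to prove
\begin{equation}\label{eq:goal}
1+\ell'^2\vartheta(t)\le C(Y+Z),\qquad\big(1+\ell'^2\vartheta(s)^\kappa\big)g(t-s)\le CY\quad\text{for active }s.
\end{equation}

\emph{Step 2: bounding $\vartheta$.} Let $\Phi(s)$ be the maximum of $F_{j+1}(y,s'-1)$ over the pairs $(y,s')$ in the $(j+1)$-cone of $(x,t)$ with $s'\le s$. Let $\beta=G_0^{j+2}\ell^{-\gamma}$, so that $\beta\ell'^2\le1$. For $s\ge1$, let $v$ attain $\vartheta(s)$ and put $Y'=Y_{j+1}(v,s-1)$. For $s=0$ put $Y'=0$. The $(j+1)$-cone of $(x,t)$ contains $(v,s)$ and the $(j+1)$-cone of $(v,s-1)$. So~\eqref{eq:F} and the bound at time $s-1$ give
\[
\vartheta(s)\le\Phi(s)+\beta\big(Y'+1+\ell'^2\Phi(s)\big)\le2\Phi(s)+\beta+\beta Y'.
\]
Since $Y'\le Y$ and $Z=1+\ell'^2\Phi(t)$, the first part of~\eqref{eq:goal} follows. We also obtain
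\begin{equation}\label{eq:three}
1+\ell'^2\vartheta(s)^\kappa\le C\max\big\{1,\ \ell'^2\Phi(s)^\kappa,\ \ell'^2(\beta Y')^\kappa\big\}.
\end{equation}

\emph{Step 3: the three cases of the maximum.} Let $s$ be active.

Suppose the maximum in~\eqref{eq:three} is $1$. Then $\ell^2\vartheta(s)^\kappa<1$, so $B(x,2\ell')$ contains an $\ell$-solid node of $I_s$. That node is $\ell'$-solid, and hence $g(t-s)\le Y$.

Suppose the maximum is $\ell'^2\Phi(s)^\kappa\ge1$. Then $\ell'^2\Phi(s)^\kappa g(t-s)\le2Y$ by the definition of $N_{j+1}$.

Suppose the maximum is the third term. Write $Y'=Ng(s-1-s')$, where $N=N_{j+1}(y,s')\ge1$ for a pair $(y,s')$ in the cone. By~\eqref{eq:g} and $\chi\ge\kappa$,
\[
Y'^\kappa g(t-s)\le N^\kappa g(t-s')^\chi\le Y^\chi\le\ell'^{2\chi-2}Y .
\]
So the third term times $g(t-s)$ is at most $\beta^\kappa\ell'^{2\chi}Y$. Finally,
\[
\beta^\kappa\ell'^{2\chi}\le\ell^{\,\eps\kappa-\gamma\kappa+(1+\eps)(1-3\eps)\gamma\kappa}\le1 .
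\]
This proves~\eqref{eq:goal}. The factors $G$ above do not depend on $G_0$, so the induction closes for a large enough $G_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{l:crit}}

We first reduce the contagion to a problem about paths. The reduction holds for every $\gamma>2$. Let $\rho_0>r$ be a large constant, and call a tie or a step \emph{long} if its length is at least $\rho_0$.

\begin{definition}
A set $S$ of nodes is a \emph{block} if the following hold for some $\rho\ge\rho_0$.
\begin{enumerate}
\item $S$ is connected, ignoring directions, by ties of length at most $\rho$ with both ends in $S$.
\item The nodes of $S$ issue at least $\kappa$ ties of length at least $\rho$.
\item The nodes of $S$ issue at least $|S|/(2k^2)$ long ties.
\end{enumerate}
A \emph{walk} is a sequence of nodes in which every long step is assigned a block containing both of its ends, and the assigned blocks are pairwise disjoint.
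\end{definition}

Short steps of a walk need not follow ties. The reverse of a walk is a walk. A walk is certified by the union of its blocks, so parts of a walk that share no step have disjoint certificates. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:block}
If $\rho_0$ is large enough, then for all $x$ and $\ell\ge\rho_0$,
\[
\sum_{y:\,|x-y|\ge\ell}\Pr[x\text{ and }y\text{ lie in a common block}]\le C_1\ell^{-\omega}.
\]
\end{lemma}

Call a node \emph{local} if it issues no long tie. Nodes are local independently, each with probability at least $c$.

\begin{lemma}\label{lem:walk}
Every local node of $I_t$ is joined to a seed by a walk with at most $t$ steps.
\end{lemma}

\begin{proof}
For an infected node $v$, define $s(v)\ge0$ so that $v$ is $\ell$-solid exactly when $\ell>s(v)$. If $v$ is not a seed, let $\rho(v)$ be the minimum of $\max\{|v-w|,s(w)\}$ over its witness ties $v\to w$. Then $s(v)\le\rho(v)$. Moreover, if $s(v)<\rho(v)$, then $v$ is a $\rho(v)$-nucleus.

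Start at the given local node $v_0$, which has $s(v_0)<\rho_0$. Follow minimizing ties $v_0\to v_1\to\cdots$ until a seed is reached. This takes at most $t$ steps, and both $|v_i-v_{i+1}|$ and $s(v_{i+1})$ are at most $\rho(v_i)$. A \emph{run} is a maximal sequence of consecutive steps $v_i\to v_{i+1}$ with $\rho(v_i)\ge\rho_0$. Steps outside runs are short.

Consider a run. If one of its steps $v_i\to v_{i+1}$ is short, then $s(v_{i+1})=\rho(v_i)\ge\rho_0$. So $v_{i+1}$ is not a seed, the run continues, and $|\A_{\rho_0}(v_{i+1})|<k'$. It follows that the run ends with a long step and has no $k'$ consecutive short steps. If it has $q$ long steps, it therefore has at most $kq+1$ nodes.

Let $\rho$ be the largest value of $\rho(v_i)$ over the steps of the run, first attained at $v_h$. Then $s(v_h)\le\rho(v_{h-1})<\rho$, or else $h=0$ and $s(v_0)<\rho_0\le\rho$. So $v_h$ is a $\rho$-nucleus. By Lemma~\ref{lem:nuc}, the nodes of the run together with $\A_\rho(v_h)$ form a block with at most $kq+1+k^2\le2k^2q$ nodes.

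Merge these blocks whenever they intersect. Each union is again a block: take the largest of the values $\rho$, and note that different runs have different long steps. The merged blocks are pairwise disjoint, and both ends of any step of a run lie in the same one. Now follow the path, but on entering a merged block jump to the last node of the path in that block. Every other step taken is outside the runs, so it is short. The result is the required walk.
\end{proof}

Now let $\omega=2$. An \emph{$(\ell,\tau)$-walk} is a walk with at most $\tau$ steps, each of length at most $\ell$. Its \emph{displacement} is the distance between its ends. Let $V(\ell,\tau)$ be the expected number of nodes reachable from a given node by such walks. Let $K$ be a large even constant and let $M=K^{10}$. In the rest of this subsection, constants $C$ do not depend on $K$. Say that $(\ell,\tau)$ is \emph{slow} if:
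\begin{itemize}
\item[(S1)] $V(\ell,\tau)\le\ell^2/(2C_1)$; and
\item[(S2)] for each $x$, the probability that some $(\ell,\tau)$-walk from $B(x,\ell)$ has displacement at least $K\ell$ is at most $K^{-3}$.
\end{itemize}

\begin{lemma}\label{lem:slow}
If $\ell\ge\rho_0$ and $(\ell,\tau)$ is slow, then $(M\ell,2\tau)$ is slow and $V(\infty,2\tau)\le(M\ell)^2/(2C_1)$.
\end{lemma}

\begin{proof}
Fix a cover of the torus by balls of radius $\ell$ with bounded overlap. An $(\ell,2\tau)$-walk from $B(x,\ell)$ with displacement at least $j(K+1)\ell$ begins with $j$ consecutive parts, each of displacement in $[K\ell,(K+1)\ell)$. At most one part has more than $\tau$ steps. Given a ball containing the start of one part, there are at most $CK^2$ choices of a ball for the next. By (S2) and BKR, such a walk exists with probability at most
\begin{equation}\label{eq:tail}
j\,(CK^2\cdot K^{-3})^{j-1}\le2^{1-j}.
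\end{equation}
In particular $V(\ell,2\tau)\le CK^2\ell^2$.

Call a step longer than $\ell$ a \emph{jump}. The jumps cut a walk with at most $2\tau$ steps into pieces, and at most one piece has more than $\tau$ steps. We sum over the ends of the jumps, using BKR and Lemma~\ref{lem:block}. By (S1), a jump together with a piece of at most $\tau$ steps contributes a factor of at most $1/2$. Hence
\[
V(\infty,2\tau)\le\sum_{i\ge0}(i+1)2^{-i}\,V(\ell,2\tau)\le CK^2\ell^2\le(M\ell)^2/(2C_1).
\]
This also gives (S1) for $(M\ell,2\tau)$.

For (S2), take an $(M\ell,2\tau)$-walk from $B(x,M\ell)$, stopped when its displacement first reaches $KM\ell$. It stays in $B(x,(K+2)M\ell)$.

Suppose it has at least $N=K/2$ jumps. Sum over the start of the first jump, the first $N$ jumps, and the $N-1$ pieces between them. The probability is at most
\[
C(KM\ell)^2\cdot (C_1\ell^{-2})^2\cdot N\,V(\ell,2\tau)\,2^{-(N-2)}\le CK^5M^22^{-K/2}.
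\]
Suppose instead that it has fewer than $K/2$ jumps. They cover a distance of at most $KM\ell/2$, so one of the at most $K/2$ pieces has displacement at least $M\ell$. By~\eqref{eq:tail}, this has probability at most $CK^2M^22^{-M/(K+1)}$. For large $K$, the two bounds add up to less than $K^{-3}$.
\end{proof}

By Lemma~\ref{lem:block} we have $V(\infty,1)\le C$, so $(\ell,1)$ is slow for a large constant $\ell$. Lemma~\ref{lem:slow} then gives $V(\infty,2^j)\le CM^{2j}$ for all $j$. Choose $j$ with $M^{2j}$ of order $\sqrt n$, so that $2^j\ge n^c$. With probability $1-O(n^{-1/4})$, at most $n^{3/4}$ nodes are joined to a seed by a walk with at most $2^j$ steps, while at least $cn$ nodes are local. By Lemma~\ref{lem:walk}, $T>2^j$. \qed

\subsection{Proof of Theorem~\ref{l:large}}

Here $\omega>2$. We count long steps scale by scale, as is done for greedy lattice animals~\cite{CGGK}. Put $\eps_i=2^{-i(\omega-2)/4}$ and $N_i=\lceil\eps_iL2^{-i}\rceil$. Let $i_0$ be a large constant with $2^{i_0}\ge\rho_0$ and $\sum_{i\ge i_0}\eps_i\le1/16$.

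Fix $i\ge i_0$. Suppose a walk from a seed has total length at most $2L$ and has $N_i$ steps of length at least $2^i$. Record the vector from the seed to the start of the first such step, and from the end of each such step to the start of the next. These $N_i$ vectors have total length at most $2L$, so there are at most $(C(1+L/N_i))^{2N_i}$ choices for them. By BKR and Lemma~\ref{lem:block}, such a walk exists with probability at most
\[
k\big(C\,2^{2i}\eps_i^{-2}\,2^{-i\omega}\big)^{N_i}=k(C\eps_i^2)^{N_i}\le k\,\eps_i^{N_i}.
\]
For each $i$, either $N_i\ge\sqrt L$ or $\eps_i\le L^{-c}$. So these bounds sum to $O(n^{-c})$.

Outside this event, in every walk from a seed of total length at most $2L$, the steps of length at least $2^{i_0}$ have total length at most $\sum_{i\ge i_0}(N_i-1)2^{i+1}\le L/8$. Except with probability $e^{-cn}$, some local node is at distance at least $L/4$ from all seeds. Lemma~\ref{lem:walk} joins a seed to it by a walk with at most $T$ steps. Stop this walk when its total length first reaches $L/4$, at which point the length is at most $2L$. Its steps shorter than $2^{i_0}$ have total length at least $L/8$. Hence $T\ge2^{-i_0-3}L$. \qed

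\section{Related Work}\label{s:rel}

\paragraph{Distances in long-range percolation.}
For $k=1$ the spreading time is a graph distance, and the five ranges of $\gamma$ have counterparts in long-range percolation~\cite{BB,CGS}. Biskup~\cite{B} found the polylogarithmic exponent there, and Biskup and Lin~\cite{BL} found the exact order. Setting $\kappa=1$ in~\eqref{eq:p} recovers their exponent $1/\log_2(4/\gamma)$, and their recursive decomposition is the model for Lemma~\ref{lem:f}. At the critical exponent, polynomial growth was proved by Ding and Sly~\cite{DS} in one dimension and by B\"aumler~\cite{Ba} in all dimensions. Berger~\cite{Be} proved linear growth beyond it. These results concern single paths in graphs with independent edges, so they do not apply directly to a complex contagion. Lemma~\ref{lem:walk} supplies the link, and our renormalization is in the spirit of these papers.

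\paragraph{Complex contagions on small worlds.}
Eckles, Mossel, Rahimian and Sen~\cite{EMRS} proved an $O(n^{2/3}(\log\log n)^2)$ bound for $2$-complex contagion on a ring lattice with uniformly random extra edges. It is a one-dimensional counterpart of our upper bound at $\gamma=0$. Gao, Schoenebeck and Yu~\cite{GSY} let $\gamma$ vary from node to node. Chen, Li, Sun and Zhang~\cite{CLSZ} studied decentralized routing of a complex contagion.

\paragraph{Bootstrap percolation on spatial networks.}
Koch and Lengler~\cite{KL} determined the speed of bootstrap percolation from a local source in geometric inhomogeneous random graphs. Those graphs have heavy-tailed degrees, whereas the out-degrees here are bounded.

\appendix
\section{Proofs of Lemma~\ref{lem:roots} and Lemma~\ref{lem:block}}

\begin{proof}[Proof of Lemma~\ref{lem:roots}]
The main point is that the infected set depends on the ties being counted. We deal with this first.

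Fix $j$, a number $\vartheta$, and a set of $h$ slots. Say that these slots \emph{fire} if, at some time $s$, all their ties have length at least $\ell_j$ and point into $I_s$, while $F_j(v,s)\le\vartheta$ at each of their tails $v$. We claim that, given all other slots,
\begin{equation}\label{eq:fire}
\Pr[\text{the slots fire}]\le h!\,(C\vartheta)^h .
\end{equation}
If they fire, order them as $e_1,\dots,e_h$ by the infection times of their heads. Run the contagion with $e_i,\dots,e_h$ deleted. It agrees with the true contagion up to and including the round in which the head of $e_i$ is infected. Let $v$ be the tail of $e_i$. Let $S_i$ be the set of nodes at distance at least $\ell_j$ from $v$ that this modified contagion infects while its value of $F_j$ at $v$ is at most $\vartheta$. Then the head of $e_i$ lies in $S_i$, and $J(v,S_i)\le\lambda\vartheta$. The set $S_i$ does not depend on $e_i,\dots,e_h$. Apply (F1) and sum over the heads of $e_h,e_{h-1},\dots,e_1$ in turn. This bounds the probability for one ordering by $(C\vartheta)^h$, which proves~\eqref{eq:fire}.

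By (F1), a node receives at least $b$ weak ties with probability at most $C^b/b!$. So with probability $1-O(1/n)$ all in-degrees are $O(\log n)$. Choose a set $S$ for each root. Each of these sets then meets at most $G$ others, so it suffices to bound the number of roots with pairwise disjoint sets.

We may assume that $R\le L$ is an integer, and we may round $\vartheta$ up to a power of $2$ between $1/n$ and $C$. Fix $j,q,x,R$ and such a $\vartheta$, and let $Q=\lceil10\log n\rceil$. Consider the ordered $Q$-tuples of nodes of $B(x,R)$ that are roots with disjoint sets, at some time when $F_j\le\vartheta$ on $B(x,R+k^2\ell_j)$. Specify each root, a tree of short ties spanning its set, and $q$ further slots. By (F1), the sum over the trees contributes $O(1)$ for each root. By~\eqref{eq:fire}, the expected number of tuples is at most
\[
(CR^2)^Q\,(qQ)!\,(C\vartheta)^{qQ}\le\big(C'Q^\kappa R^2\vartheta^q\big)^Q .
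\]
If there are $N\ge Q$ such roots with disjoint sets, then there are at least $(N-Q)^Q$ tuples. So by Markov's inequality, $N\le Q+eC'Q^\kappa R^2\vartheta^q$ except with probability $e^{-Q}$. A union bound over $j,q,x,R,\vartheta$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Let $\psi(\rho)=\sum_{|y|\ge\rho}J(0,y)\le C\rho^{2-\gamma}$. Consider a block of $b$ nodes that contains $x$ and a node at distance at least $\ell$ from $x$. Its parameter $\rho$ is at least $\ell/b$. Describe the block by the following data.
\begin{itemize}
\item A spanning tree of ties rooted at $x$. Each edge is labeled with its direction, and with either a slot number or the word ``strong''.
\item A choice of $\kappa$ marked slots holding ties of length at least $\ell/b$.
\item A choice of $\max\{0,\lceil b/(2k^2)\rceil-\kappa\}$ further marked slots holding long ties.
\end{itemize}
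Ignoring the positions of the nodes, there are at most $C^b$ descriptions, where $C$ does not depend on $\rho_0$. Fix one, apply (F1), and sum over the positions, starting from the leaves. Since $J$ is symmetric, an unmarked tree edge contributes at most $C$ in either direction. A marked slot contributes at most $C\psi(\ell/b)$ or $C\psi(\rho_0)$, whether or not it belongs to the tree. There are at most $b$ choices for $y$ in the block. So the sum in the lemma is at most
\[
\sum_{b\ge1}b\,C^b\,(b/\ell)^{\omega}\,\psi(\rho_0)^{b/(2k^2)-\kappa}.
\]
This is at most $C_1\ell^{-\omega}$ once $\rho_0$ is so large that $C\psi(\rho_0)^{1/(2k^2)}\le1/2$.
\end{proof}

\end{document}
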